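# The $\mathbb E_3$-structure on Plancherel algebras and Coulomb branches

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a connected complex reductive group and $X$ a smooth affine $G$-variety. We prove that the Plancherel algebra of $X$ is a circle-equivariant $\mathbb E_3$-algebra in representations of the dual group, as expected by Ben-Zvi, Sakellaridis and Venkatesh, and that its moment map is a map of $\mathbb E_3$-algebras. The same construction makes the Coulomb branch algebra of $(G,X)$ an $\mathbb E_3$-algebra over any commutative ring spectrum. For a representation and discrete coefficients, the Browder bracket recovers the Poisson bracket of Braverman, Finkelberg and Nakajima. The proofs use Hecke modifications of holomorphic germs, correspondences, relative perversity and dilation of the disc.

## 1. Introduction

### 1.1. Main results

Let $G$ be a connected complex reductive group and $X$ a smooth affine $G$-variety. Two convolution algebras are attached to this pair: the Coulomb branch algebra [BFN18] and the Plancherel algebra [BZSV24, §8]. We show that both are $\mathbb E_3$-algebras.

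**Notation 1.1.** Put $\mathcal O=\mathbb C[[z]]$, $F=\mathbb C((z))$ and $\mathrm{Gr}=G_F/G_{\mathcal O}$. Let $\mathrm{Rep}(\check G)$ be the derived $\infty$-category of complex algebraic representations of the dual group, and let $V\mapsto\mathcal S_V$ be the geometric Satake functor [MV07]. We give $\mathrm{Rep}(\check G)$ the symmetry defined by fusion, without sign correction. Thus two irreducible representations on which $2\rho(-1)$ acts by $-1$ anticommute.

Consider the space of triples
$$R_X=\{(gG_{\mathcal O},\sigma)\in\mathrm{Gr}\times X_{\mathcal O}\mid g^{-1}\sigma\in X_{\mathcal O}\}.$$
It has two maps $s,t:R_X/G_{\mathcal O}\to X_{\mathcal O}/G_{\mathcal O}$, given by $\sigma$ and $g^{-1}\sigma$. For an equivariant sheaf $\mathcal F$ with bounded support on $\mathrm{Gr}$, pulled back to $R_X$, set
$$H_X(\mathcal F)=\mathrm{Hom}_{X_{\mathcal O}/G_{\mathcal O}}(s_*\mathcal F,\mathbf 1).$$
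This derived Hom is computed in the analytic topology, on jets of sufficiently high order. The *convolution product* of $a\in H_X(\mathcal F)$ and $b\in H_X(\mathcal F')$ is
$$s_*(\mathcal F\star\mathcal F')\longrightarrow s_*(\mathcal F\otimes t^*s_*\mathcal F')\xrightarrow{\ b\ }s_*\mathcal F\xrightarrow{\ a\ }\mathbf 1.\tag{1.1}$$
The first arrow restricts to the pairs of modifications whose intermediate section is regular.

**Definition 1.2.** The *Plancherel algebra* of $X$, and its *Coulomb branch algebra* over an $\mathbb E_\infty$-ring $k$, are
$$\mathbb{PL}_X=\bigoplus_{V\text{ irreducible}}H_X(\mathcal S_V)\otimes V,\qquad \mathcal A(G,X;k)=\operatorname*{colim}_Z H_X(k_Z).$$
Here $Z$ runs over the closed finite unions of orbits in $\mathrm{Gr}$.

In the notation of [BZSV24], $H_X(\mathcal S_V)$ is $\mathrm{Hom}(\mathcal S_V\star\delta_X,\delta_X)$ for the unnormalized Hecke action. For discrete $k$, the homotopy of $\mathcal A(G,X;k)$ is the equivariant Borel–Moore homology of $R_X$.

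We let $S^1$ act on the operad $\mathbb E_3$ by rotating $\mathbb R^3$ about an axis.

**Theorem 1.3** (Main result, Theorem 4.5).

1. *$\mathbb{PL}_X$ is an $S^1$-equivariant $\mathbb E_3$-algebra in $\mathrm{Rep}(\check G)$.*
2. *For every $\mathbb E_\infty$-ring $k$, $\mathcal A(G,X;k)$ is an $S^1$-equivariant $\mathbb E_3$-algebra in $k$-modules.*

*In both cases the product along the axis is convolution, and $S^1$ acts by loop rotation.*

Let $\mathcal U=\bigoplus_V\mathrm{Hom}_{G_{\mathcal O}}(\mathcal S_V,\mathcal S_{\mathbf 1})\otimes V$. Its cohomology is $\mathrm{Sym}(\check{\mathfrak g}[-2])$ by [BF08]. The unit of $H_X(\mathcal S_{\mathbf 1})$ gives the *moment map* $\mathcal U\to\mathbb{PL}_X$.

**Corollary 1.4** (Corollary 4.6). *The moment map underlies a map of $S^1$-equivariant $\mathbb E_3$-algebras.*

**Corollary 1.5** (Proposition 4.7). *Let $N$ be a representation and $k$ a discrete ring. The Browder bracket on $\pi_*\mathcal A(G,N;k)$ is the Poisson bracket of [BFN18], up to a universal sign. In particular, for $G\ne1$ and $k=\mathbb C$, this $\mathbb E_3$-structure does not extend to an $\mathbb E_4$-structure.*

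### 1.2. Motivation: local operators in three dimensions

The local operators of a three-dimensional topological field theory should form an $\mathbb E_3$-algebra. Physically, this is the source of the Poisson bracket on a Coulomb branch and of its quantization [BBBDN18]. The Plancherel algebra plays the same role on the boundary of a four-dimensional theory. Accordingly, Ben-Zvi, Sakellaridis and Venkatesh [BZSV24] expect it to be a locally constant factorization associative algebra, that is, an $\mathbb E_3$-algebra. Theorem 1.3(1) confirms this in the Betti setting, whether or not $X$ is spherical.

Several parts of this picture were known.

- For a representation, commutativity in the homotopy category is proved in [BFN18] and [BFN19]. Lonergan [Lon21] used fusion to construct Frobenius maps with mod $p$ coefficients.
- For pure gauge theory, the $\mathbb E_3$-structure on the Coulomb branch algebra comes from sphere topology. Teleman [Tel18, Tel22] describes the corresponding structure on homology and $K$-homology with matter, and constructs Coulomb spectra. He also points out the difficulty of applying sphere topology when matter is present.
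- For a representation and a field of characteristic zero, Butson [But20, Theorem 1.4.1] obtains an $S^1$-equivariant $\mathbb E_3$-structure on the Coulomb branch algebra from equivariant factorization $D$-modules. This is the closest earlier result.
- The spherical Hecke category is $\mathbb E_3$-monoidal by Nocera [Noc20]. Its factorizable version is studied in [CR23].

**Remark 1.6** (Scope). To our knowledge, Theorem 1.3(1) and Corollary 1.4 are new even for representations. Theorem 1.3(2) extends Butson's statement to nonlinear $X$ and to integral, modular and spectral coefficients, including the sphere spectrum. We do not compare our structure with Butson's. We also do not treat $SO(3)$-equivariance or matter of noncotangent type.

### 1.3. Outline of the work

In Section 2 we replace formal arcs by holomorphic germs along closed discs. Bounded Hecke modifications then form a category object with proper source map, compatibly with embeddings of discs. As in [Noc20], we encode convolution by an algebra in correspondences of topological stacks, and later combine it with fusion by Dunn additivity.

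In Section 3 we put sheaves on this diagram. The constant sheaf will give the Coulomb branch. For the Plancherel algebra we spread the Rees algebra of $\mathcal O(\check G)$ over the space of divisors. Relative perversity reduces the required coherences to identities on fibres.

In Section 4 we attach to each disc the endomorphism algebra of a free module, and the framed little discs operad acts on these algebras. The main step is Theorem 4.3: shrinking the disc to its centre does not change the algebra. We then pass from germs to jets and remove the Rees grading.

The argument uses only pullbacks and proper pushforwards, so it needs no sheaf theory on the loop space $X_F$. Appendix A states the categorical results that we use.

## 2. Convolution over discs

### 2.1. The analytic setting

**Notation 2.1.** A *prestack* is a presheaf of groupoids on compact metrizable spaces. A map of prestacks is *proper* if its base change to any such space is again such a space. A map between two prestacks proper over a third is proper.

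Let $\mathcal C$ be the category of set-indexed families of prestacks. A morphism consists of a map of index sets together with maps of the corresponding members. It is *proper* if all these maps are.

Fix a closed embedding $G\subset SL_r$, an integer $c\geq1$, and an equivariant closed embedding of $X$ in a representation. Let $K_\rho=\{|z|\leq\rho\}$ for $\rho\geq0$. A *multidisc* is a finite disjoint union of such discs, each lying in its own copy of $\mathbb C$.

**Definition 2.2.** For a multidisc $K$, let $Y(K)$ be the following prestack. An $S$-point is a germ along $S\times K$ of a pair $y=(P,\sigma)$, where $P$ is a $G$-bundle and $\sigma$ is a section of $P\times^GX$. Transition functions and sections are required to be continuous, and holomorphic in $z$.

Let $p$ be a continuous family of monic polynomials with roots in $K$, one for each component. A *modification* $\phi:y\dashrightarrow y'$ *bounded by* $p$ is an isomorphism away from $\{p=0\}$ such that $p^c\phi$ extends to a map of the associated rank $r$ vector bundles.

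**Definition 2.3.** The category $\mathcal I$ has as objects the pairs $(T,K)$, where $T$ is a nonempty compact convex subset of a Euclidean space and $K$ is a multidisc. An arrow $e:(T,L)\to(T',K)$ consists of:

- a continuous map $T'\to T$;
- a continuous family of injections $e_\theta:L\to K$, for $\theta\in T'$, each given on every component by an invertible affine map $z\mapsto az+b$.

The affine maps are part of the data, also on discs of radius zero. The product $(T\times T',K\sqcup K')$ makes $\mathcal I$ symmetric monoidal. Its unit $(\mathrm{pt},\varnothing)$ is initial.

**Definition 2.4.** Let $e$ be as above, let $L_i$ be the components of $L$, and let $n\geq0$. We define a family $\mathcal R(e)_n\in\mathcal C$, indexed by the arrays $(d_{ia})\in\mathbb N^{\pi_0L\times\{1,\dots,n\}}$. Its members classify:

- a point $\theta\in T'$ and points $y_0,\dots,y_n$ of $Y(K)$;
- monic polynomials $p_{ia}$ of degree $d_{ia}$ with roots in $e_\theta(L_i)$;
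- modifications $y_{a-1}\dashrightarrow y_a$ bounded by $\prod_ip_{ia}$, the product being taken separately on each component of $K$.

Composing modifications and multiplying polynomials makes $\mathcal R(e)_\bullet$ the nerve of a category object, with $\mathcal R(e)_0=T'\times Y(K)$. We write $s$ and $t$ for the first and last vertex.

**Lemma 2.5.**

1. *For composable arrows $e,e'$, restriction of germs gives an equivalence*
$$\mathcal R(e'e)_n\simeq\mathcal R(e'e)_0\times_{\mathcal R(e)_0,s}\mathcal R(e)_n.$$
2. *The map $s:\mathcal R(e)_n\to\mathcal R(e)_0$ is proper.*

*Proof.* By induction it suffices to treat $n=1$.

(1) Suppose that $y$ is given near the larger multidisc, and that a modification of its restriction is given near the smaller one. Glue the modified pair to $y|_{p\ne0}$. This is inverse to restriction.

(2) Fix a compact space $S\to\mathcal R(e)_0$. The polynomials of given degrees form a compact space over $S$, so we may fix $p$ as well. We may also work locally on $S$.

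Suppose first that $X$ is a point. After shrinking $S$, the bundle $P$ is trivial on small discs containing the roots of $p$. By gluing as in (1), we may take $P$ trivial. Since $\det\phi=1$, the matrix $p^{c(r-1)}\phi^{-1}$ is regular. A modification therefore determines a lattice between $p^c\mathcal O^r$ and $p^{-c(r-1)}\mathcal O^r$, where $\mathcal O$ now denotes holomorphic functions.

The quotient of these two lattices is a vector bundle on $S$, by Weierstrass division. The intermediate lattice has constant colength. It is generated by the columns of $\phi^{-1}$, whose classes vary continuously by Cauchy's formula. It thus defines a continuous map to a Grassmann bundle. This map lands in the bounded part $\mathrm{Gr}_p$ of the Beilinson–Drinfeld Grassmannian of $G$. The latter is closed in the Grassmann bundle because $SL_r/G$ is affine [Zhu16, Proposition 1.2.6, Theorem 3.1.3].

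Conversely, a continuous map to $\mathrm{Gr}_p$ pulls back the universal modification. Two modifications with the same lattice differ by an isomorphism on $\{p\ne0\}$ which extends on every fibre. By Cauchy's formula it extends continuously. Hence the compact space $\mathrm{Gr}_p$ represents the modifications.

For general $X$, the new section must be the meromorphic section $\phi(\sigma)$. In a local trivialization, it extends if and only if $\oint z^m\phi(\sigma)\,dz=0$ for all $m\ge0$, on the boundaries of the small discs. This condition is closed, and the extension is again continuous. ∎

### 2.2. The convolution diagram as an algebra in correspondences

Let $\mathcal L$ be the symmetric monoidal envelope of the operad for an associative algebra and a left module. Its objects are finite sets of letters $\mathsf a$ and $\mathsf m$. Its arrows are disjoint unions of ordered operations $\mathsf a^n\to\mathsf a$ and $\mathsf a^n\mathsf m\to\mathsf m$. Let $\mathcal L_{\mathsf a}$ be the subcategory without the letter $\mathsf m$. We use the twisted arrow categories of Recall A.2.

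**Construction 2.6.** We define a functor
$$\mathcal R:\mathrm{Tw}(\mathcal I)\times\mathrm{Tw}(\mathcal L)\longrightarrow\mathcal C.$$
To arrows $e$ of $\mathcal I$ and $w$ of $\mathcal L$ it assigns $\prod_o\mathcal R(e)_{n(o)}$. Here $o$ runs over the outputs of $w$, and $n(o)$ counts the letters $\mathsf a$ above $o$. The arrows act as follows.

- A backward arrow of $\mathrm{Tw}(\mathcal I)$ restricts germs to a smaller multidisc.
- A forward arrow of $\mathrm{Tw}(\mathcal I)$ enlarges the discs in which roots may lie, multiplying the polynomials that land in the same disc.
- A backward arrow of $\mathrm{Tw}(\mathcal L)$ cuts a chain into consecutive blocks.
- A forward arrow of $\mathrm{Tw}(\mathcal L)$ replaces each block by its composite, an empty block giving an identity. It discards the block absorbed by a letter $\mathsf m$.

This functor is symmetric monoidal in each variable.

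**Proposition 2.7.** *Construction 2.6 defines a symmetric monoidal functor from $\mathcal I$ to pairs consisting of an algebra and a left module in $\mathrm{Span}(\mathcal C)$, with proper forward legs. Its value at $(T,K)$ is $\mathcal R(\mathrm{id})_1$ acting on $T\times Y(K)$.*

*Proof.* Every forward arrow commutes with the first vertex maps. It is therefore proper by Lemma 2.5(2).

By Recall A.2, it remains to check that the squares formed by a forward and a backward arrow are cartesian. We may assume that each of the two arrows involves only one variable.

If the backward arrow belongs to $\mathrm{Tw}(\mathcal I)$, both backward sides are base changes of the same map on first vertices, by Lemma 2.5(1).

If it belongs to $\mathrm{Tw}(\mathcal L)$, both backward sides are base changes of the diagonals that identify the endpoints of consecutive blocks. This is the Segal condition. The forward arrow preserves these endpoints. In both cases the square is cartesian. ∎

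## 3. Factorizable kernels

### 3.1. Kernels

Let $\mathcal E$ be $\mathrm{Mod}_k$ or $\mathrm{Rep}(\check G)$. Consider the category of pairs $(W,\mathcal F)$ with $W\in\mathcal C$ and $\mathcal F\in\mathrm{Shv}(W;\mathcal E)$. An arrow $(W,\mathcal F)\to(W',\mathcal F')$ is a map $f:W\to W'$ together with a map $f^*\mathcal F'\to\mathcal F$. It is *cartesian* if the latter is invertible. The external product makes this category symmetric monoidal.

**Definition 3.1.** A *kernel* is a lift of $\mathcal R|_{\mathrm{Tw}(\mathcal I)\times\mathrm{Tw}(\mathcal L_{\mathsf a})}$ to pairs, symmetric monoidal in each variable. The following arrows must have cartesian lifts:

- all backward arrows;
- the forward arrows of $\mathrm{Tw}(\mathcal I)$ along embeddings that are bijective on components.

Concretely, a kernel gives sheaves $\mathcal B_d$ on modifications with a polynomial of degree $d$. They are invariant under affine changes of coordinate and factorize over disjoint discs. They carry coherently coassociative maps from $\mathcal B_{d+d'}$ to the convolution of $\mathcal B_d$ and $\mathcal B_{d'}$.

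**Example 3.2.** The symmetric monoidal section $W\mapsto(W,k_W)$ defines the *constant kernel* over any $\mathbb E_\infty$-ring $k$.

### 3.2. The regular kernel

In this subsection $\mathcal E=\mathrm{Rep}(\check G)$. We fix an isomorphism $\mathbb C\simeq\overline{\mathbb Q}_\ell$ and first work with constructible $\ell$-adic sheaves. These give sheaves in the analytic topology, compatibly with pullbacks and tensor products [BBD82, §6.1].

**Notation 3.3.** Fix a finite set $I$, an integer $n\ge0$ and degrees $d_{ia}$. Consider the variety of tuples of monic polynomials $(p_{ia})$ such that the products $\prod_ap_{ia}$, for $i\in I$, are pairwise coprime. Over it lies the iterated local Hecke stack $\mathrm{Hk}_{I,n}$. It classifies chains of $n$ modifications of $G$-bundles on the formal neighbourhood of all the roots, the $a$-th modification being bounded by $\prod_ip_{ia}$.

All our sheaves on these stacks are equivariant for the group $\mathrm{Aff}$ of affine transformations of the line. They are pulled back from jets of finite order.

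The rules of Construction 2.6 make the products of the stacks $\mathrm{Hk}_{I,n}/\mathrm{Aff}$ into a diagram on $\mathrm{Tw}(\mathrm{Fin})\times\mathrm{Tw}(\mathcal L_{\mathsf a})$. Forgetting $\sigma$ and taking jets along the roots maps $\mathcal R$ to this diagram, over the functor $\pi_0:\mathcal I\to\mathrm{Fin}$.

**Recall 3.4.** We use the following facts.

(a) There is a *relative perverse* t-structure over the variety of polynomials. Its connective and coconnective parts are both detected on geometric fibres [HS23, Theorem 1.1]. We normalize it by pulling back to the iterated Grassmannian. Restriction to fibres is exact and jointly faithful on its heart.

(b) Twisted external products and convolution are exact for this t-structure. By proper base change, this follows from their exactness on $\mathrm{Gr}$ [MV07, §4], since multiplication of monic polynomials is a finite map.

(c) Over $\mathbb A^m$ there are relatively perverse fusion sheaves $\mathcal S_{V_1,\dots,V_m}$. They are pushforwards of twisted products, are functorial in the $V_i$, and are equivariant for permutations. Restricting to a diagonal takes the tensor product of the corresponding representations [MV07, §5], [Zhu16, §5.4].

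For a representation $V'\boxtimes V''$ of $\check G\times\check G$ we write $\mathcal S_{V'\boxtimes V''}=\mathcal S_{V'}\otimes V''$. This is a sheaf with coefficients in $\mathcal E$.

**Construction 3.5.** The regular representation $\bigoplus_VV^*\boxtimes V$ is a commutative algebra. Choose a finite-dimensional subrepresentation $B_1$ that contains $1$ and generates it. Let $B_d$ be the image of $B_1^{\otimes d}$, and put $U=B_1^*$. Then $B_d^*$ consists of symmetric tensors in $U^{\otimes d}$, and
$$B_{d+d'}^*\subset B_d^*\otimes B_{d'}^*.\tag{3.1}$$
Choose the integer $c$ so that $\mathcal S_U$ is supported on the modifications bounded by $z$.

Let $\mathcal T_d$ be the pushforward of $\mathcal S_{U,\dots,U}$ along the finite map $(x_i)\mapsto\prod_{i=1}^d(z-x_i)$. It is a relatively perverse sheaf on $\mathrm{Hk}_{\{1\},1}$ with an action of $\Sigma_d$, and $\mathcal T_{d+d'}=\mathcal T_d\star\mathcal T_{d'}$.

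For $2\leq m\leq d$, restrict $\mathcal S_{U,\dots,U}$ to $x_1=\dots=x_m$ and apply $U^{\otimes m}\to U^{\otimes m}/B_m^*$. After pushforward, this gives a map $q_m$ from $\mathcal T_d$ to another relatively perverse sheaf. Define
$$\mathcal B_d=\mathcal T_d^{\Sigma_d}\cap\bigcap_{m=2}^d\ker q_m .$$
This is a dual, graded form of the factorization algebra of a commutative algebra [BD04].

**Lemma 3.6.** *The fibre of $\mathcal B_d$ at $\prod_x(z-x)^{m(x)}$ is $\boxtimes_x\mathcal S_{B^*_{m(x)}}$. Moreover $\mathcal B_{d+d'}\subset\mathcal B_d\star\mathcal B_{d'}$ inside $\mathcal T_{d+d'}$, and on fibres this inclusion is induced by (3.1).*

*Proof.* The fibre of $\mathcal T_d$ is a sum indexed by the orderings of the roots. Its $\Sigma_d$-invariants form the external product of the Satake sheaves of $(U^{\otimes m(x)})^{\Sigma_{m(x)}}$.

The kernel of $q_m$ asks that the factor at each $x$ with $m(x)\geq m$ lie in $B_m^*\otimes U^{\otimes(m(x)-m)}$. The condition for $m=m(x)$ implies the others, by (3.1). This proves the first claim.

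By Recall 3.4(b), $\mathcal B_d\star\mathcal B_{d'}$ is a subobject of $\mathcal T_{d+d'}$. Containment of subobjects can be tested on fibres, where it is (3.1). ∎

**Proposition 3.7.** *The sheaves $\mathcal B_d$ pull back to a kernel, which we call the* regular kernel.

*Proof.* It suffices to lift the diagram of Notation 3.3, with cartesian backward arrows. The second condition of Definition 3.1 then holds because that diagram only sees the sets of components.

To each object $Z$ of the diagram assign the sheaf $\mathcal B_Z$ pulled back from $\boxtimes_{i,a}\mathcal B_{d_{ia}}$. It is relatively perverse. For an arrow $u:Z\to Z'$, call a map $u^*\mathcal B_{Z'}\to\mathcal B_Z$ *standard* if, on every fibre, it is induced by iterates of (3.1).

*Standard maps exist.* For backward arrows and for insertions of degree zero they are tautological. For the composition of two modifications they come from Lemma 3.6. When the two polynomials are coprime, a modification bounded by their product factors uniquely into two steps. Over this locus the map of Lemma 3.6 identifies the pullback of $\mathcal B_{d+d'}$ with $\mathcal B_d\boxtimes\mathcal B_{d'}$. This gives the standard map for merging two elements of $I$. These arrows generate the diagram, and standard maps are closed under composition, external products and permutations.

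*They form contractible spaces.* Write $u=b\circ\epsilon\circ m$, where $m$ composes modifications, $\epsilon$ merges elements of $I$, and $b$ is backward. The map $m$ is proper, and $\epsilon$ is a base change of an étale map between varieties of polynomials. We have
$$\mathrm{Map}(u^*\mathcal B_{Z'},\mathcal B_Z)=\mathrm{Map}(\epsilon^*b^*\mathcal B_{Z'},m_*\mathcal B_Z).$$
Both sheaves on the right lie in the relative perverse heart. The space is therefore discrete, and its elements are determined by their fibres.

So every arrow has a contractible space of standard lifts. The same holds for the multimorphisms that encode the two monoidal structures, whose mapping spaces are products of those above. The subcategory of standard maps thus projects by an equivalence to the indexing category. Its inverse is the required lift. ∎

## 4. The $\mathbb E_3$-structure

### 4.1. The algebra attached to a disc

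Fix a kernel $\mathcal B$. Let $\mathcal E^{\mathrm{gr}}$ be the category of $\mathbb Z$-graded objects of $\mathcal E$. We call this extra grading the *weight*.

**Proposition 4.1.** *There is a lax symmetric monoidal functor $\mathcal P:\mathcal I\to\mathrm{Alg}_{\mathbb E_1}(\mathcal E^{\mathrm{gr}})$ such that, for a disc $K$, the part of weight $d\ge0$ is*
$$\mathcal P(T,K)_d=\mathrm{Hom}_{T\times Y(K)}(s_*\mathcal B_d,\mathbf 1).$$
*The product is given by (1.1), using the structure maps of $\mathcal B$. An embedding acts by pulling back along restriction of germs, and then enlarging the region in which the roots lie.*

*Proof.* Place $\mathcal B_d$ in weight $-d$. The arrows on which the kernel is defined preserve total degree, so this gives a kernel with coefficients in $\mathcal E^{\mathrm{gr}}$.

Apply the functor $D$ of Construction A.3 to Proposition 2.7. We obtain a monoidal category $\mathcal M=D(\mathcal R(\mathrm{id})_1)$, acting on $\mathcal N=D(T\times Y(K))$ by
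$$\mathcal F\star\mathcal G=s_\sharp(\mathcal F\otimes t^*\mathcal G).$$
By Recall A.2, the kernel lifts the algebra $\mathcal R(\mathrm{id})_1$ to the span category of pairs. By Construction A.3, such a lift is an algebra object $\mathcal B\in\mathcal M$. The triple $(\mathcal M,\mathcal B,\mathcal N)$ depends lax symmetric monoidally on $(T,K)$. By Recall A.4, so does $\mathrm{LMod}_{\mathcal B}(\mathcal N)$.

Since the unit of $\mathcal I$ is initial, this last functor lifts to categories with a distinguished object. That object is the free module $\mathcal B\star\mathbf 1$. Let $\mathcal P(T,K)$ be the opposite of its endomorphism algebra. This is lax symmetric monoidal, again by Recall A.4.

The underlying object of $\mathcal P(T,K)$ is $\mathrm{Hom}_{\mathcal N}(\mathbf 1,\bigoplus_ds_\sharp\mathcal B_d)$. The stated formula follows because $\mathbf 1$ is compact in $\mathcal N=\mathrm{Ind}(\mathrm{Shv}^{\mathrm{op}})$. Composition of maps between free modules is (1.1). The action of an embedding is read off from the span that represents it. ∎

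Let $\mathcal D$ be the topological operad whose colours are the discs $K_\rho$ and whose operations are the embeddings of Definition 2.3. Its restriction to the colour $K_1$ is the framed little $2$-discs operad.

**Proposition 4.2.** *The algebras $\mathcal P(K)=\mathcal P(\mathrm{pt},K)$ form a $\mathcal D$-algebra in $\mathrm{Alg}_{\mathbb E_1}(\mathcal E^{\mathrm{gr}})$. In particular, $\mathcal P(K_1)$ is an $S^1$-equivariant $\mathbb E_3$-algebra.*

*Proof.* The kernel over $T\times Y(K)$ is pulled back from $Y(K)$. By homotopy invariance (Recall A.1), $\mathcal P$ therefore inverts the arrows that change only $T$.

Let $\mathcal D_n$ be the discrete operad of singular $n$-simplices of $\mathcal D$. The assignment $([n],K)\mapsto(\Delta^n,K)$, with the diagonals of $\Delta^n$ used for operations with several inputs, defines a functor
$$\int_{[n]\in\Delta^{\mathrm{op}}}\mathcal D_n^\otimes\longrightarrow\mathcal I^\otimes$$
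over finite pointed sets. Its composite with $\mathcal P$ inverts the cocartesian arrows over $\Delta^{\mathrm{op}}$. By [Lur09, Corollary 3.3.4.3], the composite factors through $\operatorname{colim}_n\mathcal D_n^\otimes\simeq\mathcal D^\otimes$. It preserves inert arrows, since these come from $\mathcal D_0^\otimes$.

The last assertion follows from Dunn additivity [Lur17, Theorem 5.1.2.2], which is equivariant for rotations of the plane. ∎

### 4.2. Specialization to the origin

**Theorem 4.3.** *The inclusion $K_0\subset K_1$ induces an $S^1$-equivariant equivalence of $\mathbb E_1$-algebras $\mathcal P(K_0)\to\mathcal P(K_1)$.*

*Proof.* The map is an equivariant algebra map by Proposition 4.2. We show that it is invertible in each weight $d$.

For $0\leq\lambda\leq\rho$, let $W(\rho,\lambda)$ be the degree $d$ member of $\mathcal R(K_\lambda\subset K_\rho)_1$, and put
$$H(\rho,\lambda)=\mathrm{Hom}_{Y(K_\rho)}\big(s_*(\mathcal B_d|_{W(\rho,\lambda)}),\mathbf 1\big).$$
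This is covariant in $\rho$ by pullback and Lemma 2.5(1). It is covariant in $\lambda$ by restriction of $\mathcal B_d$ to closed subspaces, and we denote the latter maps by $i$. The two operations commute by proper base change. The map in the theorem is
$$H(0,0)\longrightarrow H(1,0)\xrightarrow{\ i\ }H(1,1).$$

*Step 1: dilation.* For $0<u\leq1$, let $\delta_u:Y(K_1)\to Y(K_1)$ be pullback along $z\mapsto uz$. By Lemma 2.5(1) and Definition 3.1, the base change of $W(1,\lambda)$ along $\delta_u$ is $W(1,u\lambda)$, compatibly with the kernel. We obtain
$$\delta_u^*:H(1,\lambda)\longrightarrow H(1,u\lambda).$$
We claim that $i\circ\delta_u^*$ is homotopic to the identity of $H(1,\lambda)$.

Let the dilation parameter $v$ vary in $[u,1]$. The base change of $W(1,\lambda)$ along this family is the closed subprestack of $[u,1]\times W(1,\lambda)$ on which the roots lie in $K_{v\lambda}$. Its kernel is the restriction of the kernel on the product. Pulling back along the family and then applying $i$ therefore gives a map
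$$H(1,\lambda)\longrightarrow\mathrm{Hom}_{[u,1]\times Y(K_1)}\big(\mathrm{pr}^*s_*(\mathcal B_d|_{W(1,\lambda)}),\mathbf 1\big).$$
By homotopy invariance, restriction to either endpoint is inverse to $\mathrm{pr}^*$. At $v=1$ the composite is the identity, and at $v=u$ it is $i\circ\delta_u^*$. This proves the claim.

*Step 2: the second map.* Consider $i:H(1,u)\to H(1,1)$. The claim for $\lambda=1$ shows that $\delta_u^*$ is a right inverse. Since $\delta_u^*$ commutes with $i$, the claim for $\lambda=u$ shows that it is also a left inverse.

The closed subprestacks $W(1,u)$ decrease to $W(1,0)$. Proper pushforward preserves colimits, so
$$s_*(\mathcal B_d|_{W(1,0)})\simeq\operatorname*{colim}_{u\to0}s_*(\mathcal B_d|_{W(1,u)}).$$
Hence $H(1,0)\simeq\lim_{u\to0}H(1,u)\simeq H(1,1)$.

*Step 3: the first map.* For compact $S$, a germ along $S\times\{0\}$ is defined near some $S\times K_u$. Thus $Y(K_0)=\operatorname{colim}_{u\to0}Y(K_u)$, and $H(0,0)\simeq\lim_{u\to0}H(u,0)$. Rescaling identifies the map $H(u,0)\to H(1,0)$ with $\delta_u^*$. This is an equivalence by the claim for $\lambda=0$. ∎

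Let $\mathrm{Gr}_d\subset\mathrm{Gr}$ be the locus of modifications bounded by $z^d$. These closed $G_{\mathcal O}$-stable subsets exhaust $\mathrm{Gr}$. Over the origin, both of our kernels come from equivariant sheaves $\mathcal F_d$ on $\mathrm{Gr}_d$. These are $k_{\mathrm{Gr}_d}$ and $\mathcal S_{B_d^*}$ respectively.

**Lemma 4.4.** *For either kernel, $\mathcal P(K_0)_d\simeq H_X(\mathcal F_d)$, compatibly with (1.1) and with loop rotation.*

*Proof.* Write $J$ for jets modulo $z^j$. For $j\gg d$, the action of $G_{\mathcal O}$ on $\mathrm{Gr}_d$ factors through $JG$. The regularity of $g^{-1}\sigma$, for $g\in\mathrm{Gr}_d$, then depends only on the jet of $\sigma$. So $s_*\mathcal B_d$ is the pullback of $s_*\mathcal F_d$ along $Y(K_0)\to JX/JG$. It suffices to show that this pullback functor is fully faithful.

For a smooth variety $M$, let $M\{z\}$ be the prestack of germs of holomorphic maps to $M$. Germs of bundles are locally trivial. By descent, it therefore suffices to treat the maps $M\{z\}\to JM$ for $M=G^n\times X$.

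This question is local on $M$. In a holomorphic chart, the map is a projection with fibre $(z^j\mathbb C\{z\})^{\dim M}$. Scalar multiplication contracts this fibre, so homotopy invariance applies. The compatibilities follow from proper base change. ∎

### 4.3. Main result and the Poisson bracket

**Theorem 4.5** (Main theorem). *The objects $\mathbb{PL}_X$ and $\mathcal A(G,X;k)$ are $S^1$-equivariant $\mathbb E_3$-algebras, in $\mathrm{Rep}(\check G)$ and $\mathrm{Mod}_k$ respectively. Their product along the axis is convolution, and $S^1$ acts by loop rotation.*

*Proof.* Take the regular kernel in the first case and the constant kernel in the second. By Proposition 4.2, Theorem 4.3 and Lemma 4.4,
$$\mathcal P=\bigoplus_{d\geq0}H_X(\mathcal F_d)$$
is a graded $S^1$-equivariant $\mathbb E_3$-algebra with the stated product and circle action. It remains to remove the grading.

There is a map from $\mathcal F_1$ to the skyscraper sheaf at the base point of $\mathrm{Gr}$. It is dual to $1\in B_1$ in the first case, and is restriction in the second. It defines a class $\tau\in\pi_0\mathcal P_1$, invariant under $\check G$ in the first case. By (1.1), multiplication by $\tau$ is the map induced by $B_d\subset B_{d+1}$, respectively by $\mathrm{Gr}_d\subset\mathrm{Gr}_{d+1}$.

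Modules over $\mathcal P$ form an $\mathbb E_2$-monoidal category, in which $\tau$ is a map from an invertible object to the unit. Inverting $\tau\otimes M$ for all modules $M$ is a localization compatible with the tensor product. The endomorphisms of the localized unit form an $\mathbb E_3$-algebra $\mathcal P[\tau^{-1}]$. This localization depends only on the homotopy class of $\tau$, which the connected group $S^1$ preserves. It is therefore $S^1$-equivariant.

Since $\tau$ is central up to homotopy, the localized unit is the telescope of multiplication by $\tau$. Taking weight zero is lax symmetric monoidal, and it gives
$$\mathcal P[\tau^{-1}]_0\simeq\operatorname*{colim}_dH_X(\mathcal F_d).$$
For the constant kernel this is $\mathcal A(G,X;k)$. For the regular kernel, the $B_d$ exhaust $\bigoplus_VV^*\boxtimes V$. The summand $V^*\boxtimes V$ contributes $H_X(\mathcal S_V\otimes V^*)=H_X(\mathcal S_V)\otimes V$, so the colimit is $\mathbb{PL}_X$. ∎

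**Corollary 4.6.** *The moment map $\mathcal U\to\mathbb{PL}_X$ underlies a map of $S^1$-equivariant $\mathbb E_3$-algebras.*

*Proof.* Label every disc by $0$ or $1$, and allow only embeddings that do not decrease labels. In Definition 2.4, omit the section $\sigma$ on the components of $K$ labelled $0$. Require the modifications to be isomorphisms over the components of $L$ labelled $0$.

This last condition is closed and local. Hence Lemma 2.5, Proposition 2.7 and the arguments of this section hold unchanged. The regular kernel is again pulled back from the diagram of Notation 3.3.

The label $1$ gives $\mathbb{PL}_X$. For the label $0$ only the base point of $\mathrm{Gr}$ contributes, which gives $\mathcal U$. The identity embedding from label $0$ to label $1$ commutes with the little discs operations and preserves $\tau$. On the summand indexed by $V$, it sends $f:\mathcal S_V\to\mathcal S_{\mathbf 1}$ to $s_*f:s_*\mathcal S_V\to\mathbf 1$. This is the moment map. ∎

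The relation between commutators and Browder brackets used next is explained in [BBBDN18].

**Proposition 4.7.** *Let $N$ be a representation, $k$ a discrete ring, and $\mathcal A=\mathcal A(G,N;k)$. Then $\pi_*\mathcal A$ is the ring of [BFN18], up to an even regrading on each component of $\mathrm{Gr}$. Its Browder bracket is the Poisson bracket of [BFN18], up to a universal sign.*

*Proof.* Since $JN$ is smooth, $s^!k$ is an even shift of the dualizing complex. So $\pi_*\mathcal A$ is the equivariant Borel–Moore homology of $R_N$. The finite-dimensional approximations of [BFN18, §2] differ from ours by affine bundles, which accounts for the regrading. These groups vanish in odd degrees, because $R_N$ is a vector bundle over each orbit in $\mathrm{Gr}$.

The product of [BFN18, §3] first restricts an external product, with supports, to the composable pairs. It then pushes forward along composition. Locally on $\mathrm{Gr}$, and up to smooth pullback, the restriction is the Gysin map for the diagonal of $N_{\mathcal O}$. On a smooth base, the Gysin pullback of $a\times b$ along the diagonal is the bivariant product of $t^*b$ and $a$ [FM81]. So their product is (1.1).

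The same comparison holds with loop rotation included. It identifies the rotation-equivariant version of Definition 1.2 with their quantization $\mathcal A_\hbar$.

At the origin, the category objects with parameters $T$ are base changes of their common quotient by rotation, compatibly with families of rotations. Applying the construction of Proposition 4.1 to this quotient, and inverting $\tau$, gives a $k[\hbar]$-algebra map
$$\mathcal A_\hbar\longrightarrow\pi_*(\mathcal A^{hS^1})$$
over $\pi_*\mathcal A$. By evenness, $\hbar$ is a nonzerodivisor on the target, with quotient $\pi_*\mathcal A$.

The binary operations give an $S^1$-equivariant map $C_*(S^2;k)\otimes\mathcal A\otimes\mathcal A\to\mathcal A$. The two poles give convolution and its opposite, and the fundamental class gives the Browder bracket. In the equivariant homology of $S^2$,
$$[\text{north}]-[\text{south}]=\pm\hbar\,[S^2].$$
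Thus, for lifts $\tilde a,\tilde b\in\mathcal A_\hbar$ of $a$ and $b$, the class of $(\tilde a\tilde b-\tilde b\tilde a)/\hbar$ modulo $\hbar$ is the Browder bracket of $a$ and $b$, up to this sign. That class is their Poisson bracket by definition. ∎

For $k=\mathbb C$, this bracket is generically symplectic on a variety of dimension $2\operatorname{rk}G$ [BFN18]. The Browder bracket vanishes on an $\mathbb E_3$-algebra underlying an $\mathbb E_4$-algebra, since $S^2\to S^3$ is null-homotopic. This completes the proof of Corollary 1.5.

We end with a spectral analogue of Lonergan's Frobenius-constant quantization [Lon21].

**Corollary 4.8.** *Let $\mathcal A=\mathcal A(G,X;k)$ for any $\mathbb E_\infty$-ring $k$. Let $q$ be a prime, and let $C_q\subset S^1$ act by loop rotation. There is a map of $\mathbb E_1$-rings $\Phi:\mathcal A\to\mathcal A^{tC_q}$ with graded-central image on homotopy. For $a\in\pi_0\mathcal A$, the class $\Phi(a)$ comes from a lift of $a^q$ to $\pi_0(\mathcal A^{hC_q})$.*

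*Proof.* Arrange $q$ discs symmetrically around a central disc. This gives a $C_q$-equivariant map of $\mathbb E_1$-rings $\mathcal A^{\otimes q}\otimes\mathcal A\to\mathcal A$, with tensor products over the sphere spectrum.

The Tate construction and the Tate diagonal are lax symmetric monoidal [NS18, Theorem I.3.1, Proposition III.3.1]. We obtain a ring map $\mathcal A\otimes\mathcal A^{tC_q}\to\mathcal A^{tC_q}$ that is the identity on the second factor. Its restriction $\Phi$ to the first factor therefore has central image. The last assertion holds because the Tate diagonal sends $a$ to the image of the equivariant class $a^{\otimes q}$. ∎

## Appendix A. Recollections on sheaves and correspondences

Here $\mathcal E$ is $\mathrm{Mod}_k$, $\mathrm{Rep}(\check G)$, or the category of graded objects in one of these. In each case $\mathcal E$ is compactly generated, and its compact objects are the dualizable ones.

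**Recall A.1** (Sheaves). For a compact metrizable space $S$, let $\mathrm{Shv}(S;\mathcal E)$ be the category of sheaves with values in $\mathcal E$. We extend it to prestacks by limits along pullback, and to families by products. We use the following properties [Lur09, §7.3], [Vol21].

- For proper $f$, the functor $f_*$ preserves colimits and satisfies base change and the projection formula.
- Sheaves satisfy descent for open covers. On a quotient of a complex variety by an algebraic group, they form the equivariant derived category.
- If $T$ is nonempty, compact and convex, then pullback along $T\times Z\to Z$ is fully faithful. We call this *homotopy invariance*.

The first and last properties pass from spaces to prestacks by base change.

**Recall A.2** (Spans). The twisted arrow category $\mathrm{Tw}(\mathcal J)$ has the arrows of $\mathcal J$ as objects. For composable $u,v$ it has a *backward* arrow $vu\to u$ and a *forward* arrow $vu\to v$.

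Suppose that $\mathcal C$ has classes of backward and forward maps, each closed under composition and under pullback along the other. Let $\mathrm{Span}(\mathcal C)$ be the category of spans with backward left leg and forward right leg.

By [HHLN23, §2], a functor $\mathcal J\to\mathrm{Span}(\mathcal C)$ is the same as a functor $\mathrm{Tw}(\mathcal J)\to\mathcal C$ with two properties. It preserves both classes, and it sends the squares with vertices $wvu,vu,wv,v$ to pullbacks. Both $\mathrm{Tw}$ and $\mathrm{Span}$ preserve products. The correspondence therefore respects symmetric monoidal structures, in one or several variables.

For the category $\mathcal C$ of Notation 2.1, all maps are backward and the proper maps are forward.

**Construction A.3.** For a prestack $W$, put
$$D(W)=\mathrm{Ind}(\mathrm{Shv}(W;\mathcal E)^{\mathrm{op}}),$$
formed in a larger universe. For a family, take the product. These categories are $\mathcal E$-linear through duality on compact objects.

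For proper $f$, pullback on $D$ has a left adjoint $f_\sharp$. It extends $f_*$ and takes direct sums over indices. By Recall A.1, it satisfies base change and the projection formula.

Let $\widetilde{\mathcal C}\to\mathcal C$ be the cartesian fibration classified by $D$. It contains the category of pairs of §3.1. Declare its cartesian arrows backward, and its arrows over proper maps forward.

Barwick's unfurling theorem [Bar17], [HHLN23, §3] applies whenever the pullbacks along forward maps have left adjoints satisfying base change. It says that
$$\mathrm{Span}(\widetilde{\mathcal C})\longrightarrow\mathrm{Span}(\mathcal C)$$
is a cocartesian fibration, with transport $g_\sharp f^*$ along the span with legs $f$ and $g$.

By base change and the projection formula, external products preserve its cocartesian arrows. Thus $D$ extends to a lax symmetric monoidal functor from $\mathrm{Span}(\mathcal C)$ to presentable $\mathcal E$-linear categories. If $W$ is an algebra in $\mathrm{Span}(\mathcal C)$, its lifts to $\mathrm{Span}(\widetilde{\mathcal C})$ are the algebra objects of the monoidal category $D(W)$.

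**Recall A.4** (Modules and endomorphisms). Consider triples consisting of a presentable $\mathcal E$-linear monoidal category $\mathcal M$, an algebra $\mathcal B\in\mathcal M$, and a presentable left $\mathcal M$-module $\mathcal N$. The assignment
$$(\mathcal M,\mathcal B,\mathcal N)\longmapsto\mathrm{LMod}_{\mathcal B}(\mathcal N)\simeq\mathrm{LMod}_{\mathcal B}(\mathcal M)\otimes_{\mathcal M}\mathcal N$$
is symmetric monoidal, with functoriality given by extension of scalars [Lur17, Theorems 4.8.4.6 and 4.8.5.16].

Sending an algebra in $\mathcal E$ to its category of modules, pointed by the free module of rank one, is also symmetric monoidal. Its right adjoint sends a pointed category to the endomorphism algebra of the distinguished object [Lur17, Theorem 4.8.5.11]. This right adjoint is therefore lax symmetric monoidal.

## References

[Bar17] C. Barwick. Spectral Mackey functors and equivariant algebraic $K$-theory (I). *Adv. Math.* 304, 2017.

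[BBBDN18] C. Beem, D. Ben-Zvi, M. Bullimore, T. Dimofte and A. Neitzke. Secondary products in supersymmetric field theory. arXiv:1809.00009.

[BBD82] A. Beilinson, J. Bernstein and P. Deligne. *Faisceaux pervers*. Astérisque 100, 1982.

[BD04] A. Beilinson and V. Drinfeld. *Chiral algebras*. AMS Colloquium Publications 51, 2004.

[BF08] R. Bezrukavnikov and M. Finkelberg. Equivariant Satake category and Kostant–Whittaker reduction. *Mosc. Math. J.* 8, 2008.

[BFN18] A. Braverman, M. Finkelberg and H. Nakajima. Towards a mathematical definition of Coulomb branches of 3-dimensional $\mathcal N=4$ gauge theories, II. *Adv. Theor. Math. Phys.* 22, 2018.

[BFN19] A. Braverman, M. Finkelberg and H. Nakajima. Ring objects in the equivariant derived Satake category from Coulomb branches, with an appendix by G. Lonergan. *Adv. Theor. Math. Phys.* 23, 2019.

[But20] D. Butson. Equivariant localization in factorization homology and applications in mathematical physics II: gauge theory applications. arXiv:2011.14978.

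[BZSV24] D. Ben-Zvi, Y. Sakellaridis and A. Venkatesh. Relative Langlands duality. arXiv:2409.04677.

[CR23] J. Campbell and S. Raskin. Langlands duality on the Beilinson–Drinfeld Grassmannian. arXiv:2310.19734.

[FM81] W. Fulton and R. MacPherson. *Categorical framework for the study of singular spaces*. Mem. Amer. Math. Soc. 243, 1981.

[HHLN23] R. Haugseng, F. Hebestreit, S. Linskens and J. Nuiten. Two-variable fibrations, factorisation systems and $\infty$-categories of spans. *Forum Math. Sigma* 11, 2023.

[HS23] D. Hansen and P. Scholze. Relative perversity. *Comm. Amer. Math. Soc.* 3, 2023.

[Lon21] G. Lonergan. Steenrod operators, the Coulomb branch and the Frobenius twist. *Compos. Math.* 157, 2021.

[Lur09] J. Lurie. *Higher Topos Theory*. Princeton University Press, 2009.

[Lur17] J. Lurie. *Higher Algebra*. 2017.

[MV07] I. Mirković and K. Vilonen. Geometric Langlands duality and representations of algebraic groups over commutative rings. *Ann. of Math.* 166, 2007.

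[Noc20] G. Nocera. A model for the $\mathbb E_3$ fusion-convolution product of constructible sheaves on the affine Grassmannian. arXiv preprint, 2020.

[NS18] T. Nikolaus and P. Scholze. On topological cyclic homology. *Acta Math.* 221, 2018.

[Tel18] C. Teleman. The rôle of Coulomb branches in 2D gauge theory. arXiv:1801.10124.

[Tel22] C. Teleman. Coulomb branches for quaternionic representations. arXiv:2209.01088.

[Vol21] M. Volpe. The six operations in topology. arXiv:2110.10212.

[Zhu16] X. Zhu. An introduction to affine Grassmannians and the geometric Satake equivalence. arXiv:1603.05593.
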